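# Solving matrix models using Bloch waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the planar three-matrix model associated to the $q$-deformed and mass-deformed $\mathcal N=4$ gauge theory, with an arbitrary number of cuts. The loop equations imply two identities for mixed resolvents. When $q^n=1$ these prove, for every $n$, the relations that Berenstein predicted from the quantum moduli space. For other values of $q$ they give infinitely many relations between the moments of one matrix, and for a generic potential there are no others. In that case the resolvent in a general vacuum is given by the Bloch dispersion relation of a periodic operator, whose order is the degree of the potential. For the $\mathcal N=1^*$ theory this is Hill's operator, the partial gaugino condensates are the action variables of the periodic KdV equation, and the planar diagrams are summed by the KdV Hamiltonian.

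## 1. Introduction

The holomorphic observables of many $\mathcal N=1$ gauge theories are computed by a planar matrix model whose action is the superpotential [1]. The reason is that the generalized Konishi anomalies have the same form as the planar loop equations [2]. With one adjoint field these equations close on a hyperelliptic curve, which describes all the vacua at once.

Deformations of the $\mathcal N=4$ theory [3] are harder. We will study

$$W=\mathrm{tr}\big(XYZ-\sigma(X)ZY+V(X)\big),\qquad \sigma(x)=qx+m, \tag{1.1}$$

where $q\neq0$ and $V$ is a polynomial of degree $d\ge2$. The case $q=1$, $d=2$ is the $\mathcal N=1^*$ theory. Its classical vacua are the representations of $SU(2)$, so a solution that covers all of them must depend on infinitely many parameters.

Berenstein [4] observed that the problem truncates when $q^n=1$, because a probe brane then has a Calabi-Yau moduli space. From holomorphy and a conjectural matrix model prescription for that space, he predicted $n-1$ algebraic relations between generalized resolvents. He derived the first from the loop equations and checked part of the second. The remaining relations, and the extension to general $q$ and to $\mathcal N=1^*$, were left open.

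Most other work starts from eigenvalues. The one-cut solutions are elliptic [5, 6, 7], and so are those in which all the $SU(2)$ blocks have the same size [8, 9]. The most general description we know is Hollowood's [10], for $q=1$; see also [11], and [12] for $q\ne1$. It takes the densities on the cuts of each block to be equal and glues the outer cuts in pairs. This characterizes each vacuum by a Riemann surface carrying a certain meromorphic function. Melin [13] has recently solved a gluing problem of this kind by hyperelliptic integrals, in a normal matrix model. The anomaly equations of $\mathcal N=1^*$ were studied in [14] after integrating out $Y,Z$. For the related quiver models, the quadratic and cubic equations were obtained from anomalies in [15], and higher ones from eigenvalue integrals in [16, 17].

In this paper we obtain three results.

First, we prove all the relations predicted in [4], for every solution of the loop equations and with no assumption about cuts. They follow from one functional equation, (4.5), which also holds when $q$ is not a root of unity and for $\mathcal N=1^*$. There it fixes every $d$-th moment of $X$ in terms of lower ones, although no such constraints were expected in [4]. For generic $V$ this list of constraints is complete.

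Second, we solve the general multi-cut problem for generic $V$. We derive the ansatz of [8, 10], and show that the solution is unique and converges for small 't Hooft couplings. Away from roots of unity, and for $q=1$, all these solutions are given by a single formula, (6.3), as the dispersion relation of a periodic operator of order $d$.

Third, for $\mathcal N=1^*$ we identify the planar free energy, as a function of all the 't Hooft couplings, with the KdV Hamiltonian in action variables. The precise relation is (6.7). It implies that the sum of planar diagrams has no singularity at positive couplings, even with infinitely many cuts.

The use of traces with two resolvents is borrowed from the two-matrix model and the chain of matrices [18]. A link with KdV was visible on shell: the $\mathcal N=1^*$ vacua are equilibria of the elliptic Calogero-Moser system [19], and these are the pole configurations of elliptic KdV potentials [20]. Our statement holds off shell. It is also distinct from the KP structure of [6], where the times are couplings in $V$.

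## 2. The $\mathcal N=1^*$ model at lowest order

We begin with a short calculation that shows where the periodic operator comes from. By rescaling the fields and $\hbar$, the $\mathcal N=1^*$ weight $e^{-W/\hbar}$ can be written with

$$W=\mathrm{tr}\big(X[Y,Z]-YZ-X^2\big). \tag{2.1}$$

The equations of motion say that $(X,Y,Z)=(J_3,J_+,J_-)$ in some representation of $SU(2)$. Take $N_k$ copies of the representation of dimension $k$, and put $S_k=\hbar N_k$.

To first order in the $S_k$, the resolvent $\omega(x)=\hbar\,\mathrm{tr}\,(x-X)^{-1}$ has its classical value. In the following combination the sum over weights telescopes:

$$p^2-\omega(p+\tfrac12)+\omega(p-\tfrac12)=p^2+\sum_{k\ge1}\frac{kS_k}{p^2-k^2/4}+O(S^2). \tag{2.2}$$

Now consider a particle of quasimomentum $p$ in a weak periodic potential $U(\theta)=\sum_{j\ne0}U_je^{-ij\theta}$. Second order perturbation theory for $-\partial_\theta^2+U$ gives the energy

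$$E(p)=p^2+\frac12\sum_{k\ge1}\frac{U_kU_{-k}}{p^2-k^2/4}+O(U^3). \tag{2.3}$$

The two expressions agree if $S_k=U_kU_{-k}/2k$. Occupying the representation of dimension $k$ thus corresponds to opening the $k$-th gap. We will show that the agreement persists to all orders, and extends to other $q$ and $V$.

## 3. Deformations of $\mathcal N=4$ and their vacua

### 3.1 The classical geometry

The derivatives of (1.1) are

$$\partial_XW=YZ-qZY+V'(X),\quad \partial_YW=ZX-\sigma(X)Z,\quad \partial_ZW=XY-Y\sigma(X). \tag{3.1}$$

If $q\ne1$ we shift $X$ to make $m=0$, and we put $\rho(x)=x$. If $q=1$ we assume $m\neq0$ and put $\rho(x)=1$. In both cases $\rho(\sigma x)=q\rho(x)$, so the form $dx/\rho$ is invariant under $\sigma$.

Let $f$ be a polynomial of degree $d$ with

$$f(x)-f(\sigma x)=\rho(x)V'(x). \tag{3.2}$$

For $q\ne1$ and $V=\sum_{i\ge1} a_ix^i/i$ we take $f=\sum a_ix^i/(1-q^i)$. If $q$ is a primitive $n$-th root of unity, $n\ge2$, this requires that the powers $x^{jn}$ be absent from $V$, as in [4]. We call this the *finite* case. In all other cases $\sigma$ has infinite order.

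When the expressions (3.1) vanish, the element

$$t=\rho(X)YZ+f(X)=q\rho(X)ZY+f(\sigma X) \tag{3.3}$$

commutes with $X,Y,Z$. In the finite case $u=X^n$ is also central, and the classical moduli space of a probe brane is [4]

$$uvw=Q(t,u),\qquad Q(t,x^n)=\prod_{j=0}^{n-1}\big(t-f(q^jx)\big). \tag{3.4}$$

### 3.2 Fractional branes

Put $\Delta_k(x)=f(x)-f(\sigma^kx)$. We call $V$ *generic* if two conditions hold:

- No three distinct points of an orbit of $\sigma$ have the same value of $f$.
- The zeros of $\Delta_k$ are simple whenever $\sigma^k\ne\mathrm{id}$.

These exclude at most countably many proper subvarieties of potentials. Indeed, a triple coincidence imposes two linear conditions on $f$ and has one free parameter. For given $k$, a multiple zero occurs only at finitely many values of the linear coefficient of $f$. For $q\neq1$ the second condition includes $V'(0)\ne0$. For $d=2$ there is no further restriction, and in particular $\mathcal N=1^*$ is generic.

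A *resonance* $\alpha$ is a pair of distinct points $\{x_\alpha,\sigma^kx_\alpha\}$, with $k=k_\alpha\ge1$, at which $f$ has the same value $t_\alpha$. For generic $V$ different resonances are disjoint. Each gives a solution $R_\alpha$ of dimension $k$,

$$Xe_j=\sigma^j(x_\alpha)\,e_j,\qquad Ye_j=e_{j+1},\qquad Ze_j=\frac{t_\alpha-f(\sigma^jx_\alpha)}{\rho(\sigma^jx_\alpha)}\,e_{j-1}, \tag{3.5}$$

where $0\le j<k$ and $e_{-1}=e_k=0$. These are the fractional branes. If $\sigma$ has infinite order there are $d-1$ of each dimension, one for each zero of $\Delta_k/\rho$.

By a *vacuum* we mean a finite sum $\bigoplus_\alpha R_\alpha^{\oplus N_\alpha}$, for generic $V$. In the finite case we take $k<n$. A resonance can then be read in two directions, giving branes of dimensions $k$ and $n-k$ which together can leave the singularity. We require that the eigenvalues of $X$ do not fill a complete orbit, so at most one of the two is present. The Appendix shows that these vacua have no massless modes other than gauge transformations.

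### 3.3 The matrix model

For a word $\mathcal O$ in $X,Y,Z$, let $\langle\mathcal O\rangle$ be the planar expectation value of $\hbar\,\mathrm{tr}\,\mathcal O$. Thus $\langle1\rangle=\hbar N$ is the total 't Hooft coupling. The loop equation for the variation $\delta\phi=\mathcal O$ is

$$\langle\mathcal O\,\partial_\phi W\rangle=\sum_{\mathcal O=\mathcal O_1\phi\,\mathcal O_2}\langle\mathcal O_1\rangle\langle\mathcal O_2\rangle . \tag{3.6}$$

As in [4–10], the resolvent $\omega(x)=\langle(x-X)^{-1}\rangle$ will appear in the combination

$$\tilde f(x)=f(x)-\rho(x)\,\omega(x)+\rho(\sigma^{-1}x)\,\omega(\sigma^{-1}x). \tag{3.7}$$

For (2.1) we take $f=p^2$ with $p=x-\frac12$, and $\tilde f$ is the left side of (2.2).

Expanding about a vacuum gives the usual ribbon diagrams of a gauged matrix model, with a factor $S_\alpha=\hbar N_\alpha$ for each free index loop [21]. The planar ones solve (3.6) as power series in the $S_\alpha$ without constant term. We need two properties of these series.

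**(P1)** At each order, $\langle(x-X)^{-1}\mathcal O\rangle$ is rational in $x$, with poles only at eigenvalues of the classical matrix $X_{cl}$. This is because only finitely many terms of the expansion of $(x-X_{cl}-\delta X)^{-1}$ in $\delta X$ contribute at a given order.

**(P2)** The residue of $\omega$ at a point is exactly $\hbar$ times its multiplicity as an eigenvalue of $X_{cl}$. This is because the terms of $\mathrm{tr}\,(x-X)^{-1}=\partial_x\,\mathrm{tr}\log(x-X)$ that contain $\delta X$ are derivatives of rational functions.

## 4. Obtaining all the quantum relations from loop equations

This section uses only (3.6) and the cyclicity of the trace. It does not require $V$ to be generic, nor words with unequal numbers of $Y$ and $Z$ to vanish. It therefore applies to any solution of the anomaly equations of [2] for operators with two gauginos.

Define

$$A(x,y)=1+\Big\langle\frac1{x-X}\,\frac1{y-YZ}\Big\rangle,\qquad B(x,y)=1-\Big\langle\frac1{x-X}\,\frac1{y-qZY}\Big\rangle . \tag{4.1}$$

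All expressions are formal series in $1/y$, whose coefficients are Laurent series in $1/x$.

### 4.1 The first identity

Consider the variation

$$\delta Y=\frac q{\sigma x-X}\;\frac1{y-qYZ}\,Y\,\frac1{x-X},$$

and abbreviate $A=A(\sigma x,y/q)$ and $B=B(x,y)$. We can write $\partial_YW=q(x-X)Z-Z(\sigma x-X)$. The left side of (3.6) is then

$$\Big\langle\frac q{\sigma x-X}\,\frac{qYZ}{y-qYZ}\Big\rangle-\Big\langle\frac{qZY}{y-qZY}\,\frac1{x-X}\Big\rangle=y(A-1)+y(B-1)-q\,\omega(\sigma x)+\omega(x).$$

Removing one $Y$ from $(YZ)^kY$ leaves $(YZ)^a$ on its left and $(ZY)^{k-a}$ on its right. The right side of (3.6) is therefore $y(A-1)(1-B)$. Equating the two sides gives

$$A(\sigma x,y/q)\,B(x,y)=1+\frac{q\,\omega(\sigma x)-\omega(x)}y . \tag{4.2}$$

### 4.2 The second identity

We first need to move $X$ past $G=(y-YZ)^{-1}$. Let $c$ be any product of the blocks $X$ and $ZY$. We claim that

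$$\langle c\,[G,X]\rangle=0. \tag{4.3}$$

Put $\mathcal O=GcG$, and subtract the loop equation for $\delta Z=Z\mathcal O$ from the one for $\delta Y=\mathcal OY$. On the left the terms with $\sigma(X)$ cancel, leaving

$$\langle\mathcal O\,[YZ,X]\rangle=\langle c\,G[YZ,X]G\rangle=\langle c\,[G,X]\rangle .$$

On the right there are three kinds of terms.

- Splitting at the added letter gives $\langle\mathcal O\rangle\langle1\rangle$ in both equations, and these cancel.
- Splitting in a block of $c$, with $\mathcal O=\mathcal O_1(ZY)\mathcal O_2$, gives $\langle\mathcal O_1Z\rangle\langle\mathcal O_2Y\rangle-\langle Z\mathcal O_1\rangle\langle Y\mathcal O_2\rangle=0$.
- Splitting in one of the factors $G$, with $\mathcal O=\mathcal O_1(YZ)\mathcal O_2$, gives $\langle\mathcal O_1\rangle\langle\mathcal O_2YZ\rangle-\langle\mathcal O_1YZ\rangle\langle\mathcal O_2\rangle$.

The last expression is antisymmetric in $\mathcal O_1,\mathcal O_2$. The sum of these splittings is $\sum\mathcal O_1\otimes\mathcal O_2=G\otimes\mathcal O+\mathcal O\otimes G$, which is symmetric. So they cancel too, and (4.3) follows.

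Now put $y'=y+V'(x)$ and consider

$$\delta X=\frac1{y'-qZY}\;\frac1{x-X}\;\frac1{y-YZ}.$$

This time abbreviate $A=A(x,y)$ and $B=B(x,y')$. The right side of (3.6) is $(1-B)(A-1)$. For the left side we use

$$\partial_XW=(y'-qZY)-(y-YZ)-\big(V'(x)-V'(X)\big).$$

The three terms give $(A-1)-(1-B)-P$. In the third, (4.3) lets us move $V'(X)$ through $G$, one letter at a time, so that

$$P(x,y)=\Big\langle\frac1{y'-qZY}\;\frac{V'(x)-V'(X)}{x-X}\;\frac1{y-YZ}\Big\rangle .$$

Every coefficient of $P$ in powers of $1/y$ is thus a polynomial in $x$. Equating the two sides gives

$$A(x,y)\,B\big(x,y+V'(x)\big)=1+P(x,y). \tag{4.4}$$

### 4.3 The quantum relations

We eliminate $B$ by dividing (4.2), evaluated at $y'$, by (4.4). Following (3.3), substitute $y=(t-f(x))/\rho(x)$. By (3.2), we then have $y'/q=(t-f(\sigma x))/\rho(\sigma x)$, which is the same substitution at the point $\sigma x$.

Write $\mathcal A(x,t)$ and $\mathcal P(x,t)$ for $A$ and $1+P$ in the new variables, expanded in $1/t$. With the definition (3.7), the result is

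$$\boxed{\ \frac{t-\tilde f(\sigma x)}{t-f(\sigma x)}=\mathcal P(x,t)\,\frac{\mathcal A(\sigma x,t)}{\mathcal A(x,t)}\ } \tag{4.5}$$

Since $1/y=\rho/(t-f)$, the coefficients of $\mathcal P-1$ are polynomials in $x$ divisible by $\rho$. Write $\log\mathcal A=-\sum_l A_l/(lt^l)$ and $\log\mathcal P=-\sum_l P_l/(lt^l)$. The logarithm of (4.5) is then

$$\tilde f(\sigma x)^l-f(\sigma x)^l=P_l(x)+A_l(\sigma x)-A_l(x),\qquad P_l\in\rho\,\mathbb C[x],\quad l\ge1. \tag{4.6}$$

**The finite case.** Multiply (4.5) over the orbit $x,qx,\dots,q^{n-1}x$. The factors $\mathcal A$ cancel, and

$$\prod_{j=0}^{n-1}\big(t-\tilde f(q^jx)\big)=Q(t,x^n)\prod_{j=0}^{n-1}\mathcal P(q^jx,t).$$

The left side is a polynomial in $t$. The coefficients of the right side are polynomials in $x$, invariant under $x\to qx$. Hence both sides equal a polynomial $\tilde Q(t,u)$ with $u=x^n$.

Because $\mathcal P(0,t)=1$, the difference $\tilde Q-Q$ is divisible by $u$. Moreover,

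$$\tilde f=f-\sum_{j\ge1}(1-q^j)\langle X^j\rangle x^{-j}.$$

If $x$ has weight $1$ and $t$ has weight $d$, it follows that $\tilde Q-Q$ has weight less than $d(n-1)$. We have shown that *every solution of the loop equations satisfies*

$$\prod_{j=0}^{n-1}\big(t-\tilde f(q^jx)\big)=\tilde Q(t,u)=Q(t,u)+\sum_{\substack{a\ge0,\ b\ge1\\ d(a+1)+nb<dn}}c_{ab}\,t^au^b . \tag{4.7}$$

These are the $n-1$ relations predicted in [4]. The condition $b\geq1$ was argued there from the absence of branes on a curve of singularities; here it is automatic.

As a check, take the coefficient of $x^{-ns}$ in (4.6) for $l=2$. It gives

$$\langle X^{ns+1}V'(X)\rangle=\frac12\sum_{j=0}^{ns}(2-q^j-q^{-j})\langle X^j\rangle\langle X^{ns-j}\rangle,$$

which is the one relation derived in [4].

**Infinite order.** Multiply (4.6) by the invariant form $dx/\rho$ and take the residue at infinity. The terms $A_l$ cancel, while $P_l/\rho$ and $f^l/\rho$ are polynomials. So *every solution of the loop equations satisfies*

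$$\operatorname*{Res}_{x=\infty}\ \tilde f(x)^l\,\frac{dx}{\rho(x)}=0,\qquad l=2,3,\dots \tag{4.8}$$

The moment $\langle X^j\rangle$, $j\geq1$, first enters $\tilde f$ at order $x^{-j}$ if $q\ne1$, and at order $x^{-j-2}$ if $q=1$, with a nonzero coefficient. The $l$-th relation therefore expresses $\langle X^j\rangle$ as a polynomial in lower moments, for

$$j=d(l-1)-1+\deg\rho. \tag{4.9}$$

We prove in the Appendix that for generic $V$ these relations generate all the polynomial constraints on the moments of $X$.

## 5. Partial gaugino condensates

We now fix a vacuum and determine $\tilde f$ from the $S_\alpha$, which are the partial gaugino condensates of the gauge theory. A power series will be called regular at $x_0$ if each of its coefficients is.

### 5.1 The local equations

We will use a form of Hensel's lemma. Let $E_1(x),\dots,E_M(x)$ be power series in some parameters, with rational coefficients and polynomial leading terms $E_i^0$. *If $\prod_i(t-E_i)$ is regular at $x_0$, then so is the partial product $\Pi_1$ over those $i$ for which $E_i^0(x_0)$ has a given value.*

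To see this, let $\Pi_2$ be the complementary product, and suppose both are regular below some order. At that order $\delta\Pi_1\,\Pi_2^0+\Pi_1^0\,\delta\Pi_2$ is regular, and $\deg_t\delta\Pi_i<\deg_t\Pi_i^0$. This is a linear system for the coefficients of $\delta\Pi_1$ and $\delta\Pi_2$. Its determinant is the resultant of $\Pi_1^0$ and $\Pi_2^0$, which does not vanish at $x_0$. The claim follows by induction.

Take a point $x_0$ with $\rho(x_0)\ne0$. Summing (4.6) along the orbit gives

$$\sum_{j=-J+1}^{J}\tilde f(\sigma^jx)^l=\text{polynomial}+A_l(\sigma^Jx)-A_l(\sigma^{-J}x).$$

By (P1), the $A_l$ have poles only at the finitely many eigenvalues of $X_{cl}$. For $J$ large enough, the right side is thus regular at $x_0$ for all $l$. In the finite case we sum over one period instead, and the $A_l$ cancel.

By Newton's identities $\prod_j(t-\tilde f(\sigma^jx))$ is regular at $x_0$, and we apply the lemma to the value $f(x_0)$. The partial product has two factors if $x_0$ belongs to a resonance, and one factor otherwise. At a zero of $\rho$, the function $(\tilde f-f)/\rho$ is regular by (P1). We conclude that $E=\tilde f$ has the following properties.

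**(a)** $(E-f)/\rho$ has no term of order zero. At each order it is rational, vanishes at infinity, and has poles only at points of resonances.

**(b)** For every resonance, $E(x)+E(\sigma^{k_\alpha}x)$ and $E(x)E(\sigma^{k_\alpha}x)$ are regular at $x_\alpha$.

**(c)** For every resonance, $S_\alpha=-\operatorname{Res}_{x_\alpha}E\,dx/\rho$.

For (c), note that by (3.7) and (P2) the right side is $\hbar$ times the difference between the multiplicities of $x_\alpha$ and $\sigma^{-1}x_\alpha$. Since resonances are disjoint, this difference is $N_\alpha$. It is zero for an unoccupied resonance.

### 5.2 Solving the local equations

Let $E$ be any series satisfying (a), (b) and (c). Denote the polar part at $x_\alpha$ by $[\ \cdot\ ]_-$, and put $h_\alpha=[E]_-$. By (b), the polar part of $E(\sigma^{k_\alpha}x)$ is $-h_\alpha$. By (a), $E-f$ is then determined linearly by the $h_\beta$. Hence

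$$D_\alpha(x)\equiv E(x)-E(\sigma^{k_\alpha}x)=\Delta_{k_\alpha}+2h_\alpha+r_\alpha,$$

where $r_\alpha$ is regular at $x_\alpha$ and linear in the $h_\beta$.

Property (b) also says that $D_\alpha^2$ is regular, that is, $[\Delta_{k_\alpha}h_\alpha+h_\alpha(h_\alpha+r_\alpha)]_-=0$. As $\Delta_{k_\alpha}$ has a simple zero, this is equivalent to

$$h_\alpha=\left[\frac{c_\alpha-h_\alpha(h_\alpha+r_\alpha)}{\Delta_{k_\alpha}}\right]_- , \tag{5.1}$$

with a constant $c_\alpha$ that is fixed by (c).

After eliminating $c_\alpha$, the right side is a term linear in $S_\alpha$ plus a term quadratic in the $h$'s. Equation (5.1) is therefore a recursion, and *properties (a), (b), (c) determine $E$ uniquely*. If $S_\alpha=0$ it gives $h_\alpha=0$. The solutions in different vacua are thus restrictions of one power series $\tilde f(x;S)$ in all the $S_\alpha$.

In a given vacuum this series converges for small $S$. Draw a small disc around each occupied $x_\alpha$, containing no other zero of $\rho\Delta_{k_\alpha}$. Choose them so that the closed discs and their images under $\sigma^{k_\alpha}$ are all disjoint. Work in the Banach algebra of absolutely convergent Laurent series on the boundary circles. Projection on polar parts, division by $\rho$ or $\Delta_{k_\alpha}$, and the maps $h\mapsto r_\alpha$ are bounded there. So (5.1) is a contraction on a small ball, and its solution is analytic in $S$.

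For small $S$, the function $D_\alpha^2$ has two zeros in its disc. Across the cut joining them, $\tilde f(x)$ continues to $\tilde f(\sigma^{k_\alpha}x)$. This is the gluing condition of [10].

### 5.3 Moments, free energy and periods

We can now invert (3.7). Start at a point of an orbit that is not an eigenvalue of $X_{cl}$, and apply $\sigma$ repeatedly. At each step, the polar part of $\omega\,dx$ is the previous one, transported by $\sigma$, minus the polar part of $\tilde f\,dx/\rho$. A contribution is thus switched on at $x_\alpha$ and switched off at $\sigma^{k_\alpha}x_\alpha$. For any polynomial $g$ we get

$$\langle g(X)\rangle=-\sum_\alpha\operatorname*{Res}_{x=x_\alpha}\ h_\alpha(x)\sum_{j=0}^{k_\alpha-1}g(\sigma^jx)\,\frac{dx}{\rho(x)} . \tag{5.2}$$

This proves that a block contributes the same density to each of its $k_\alpha$ cuts, as assumed in [8, 10]. In the finite case it also gives the moments $\langle X^{jn}\rangle$, which do not appear in $\tilde f$ and were undetermined in [4].

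Let $F$ be the planar part of $\hbar^2\log\mathcal Z$, where $\mathcal Z$ is the partition function. Let $F_r$, for $r\geq3$, be its part of degree $r$ in the $S_\alpha$. Replacing $V$ by $\lambda V$ and $Y$ by $\lambda Y$ multiplies $W$ by $\lambda$. A planar diagram with $r$ index loops then scales as $\lambda^{2-r}$. Since $\partial_\lambda F=-\langle V\rangle$, we find

$$F_r=\frac{\langle V(X)\rangle_r}{r-2},\qquad r\ge3. \tag{5.3}$$

Two more consequences hold in the finite case. If $\gcd(n,d)=1$, there are $(n-1)(d-1)/2$ coefficients $c_{ab}$ in (4.7), and the same number of resonances. All the resonances can be occupied at once, by choosing in each orbit the branes that avoid one given point. The polynomial $\tilde Q$ determines its root $\tilde f=f+O(1/x)$, and so it determines the $S_\alpha$. The analytic map $S\mapsto c_{ab}$ is thus injective, and therefore open. Every small deformation allowed by (4.7) is realized.

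Finally, the holomorphic three-form of $uvw=\tilde Q$ is $du\,dv\,dt/(uv)$. As $x$ circles $x_\alpha$, the point $(t,u)=(\tilde f(x),x^n)$ traces a loop on $\tilde Q=0$. Fibering the circle $(v,w)\to(e^{i\varphi}v,e^{-i\varphi}w)$ over a disc bounded by this loop gives a three-cycle. By Stokes' theorem and (c), its period is, up to orientation,

$$2\pi i\oint t\,\frac{du}u=4\pi^2n\,S_\alpha .$$

This answers the question about periods raised in [4].

## 6. The resolvent as a dispersion relation

### 6.1 The periodic operator

Let $\sigma$ have infinite order and let $V$ be generic. There is now no polynomial curve common to all vacua, and an operator takes its place.

On functions of $\theta$, put $\hat x=q^{-i\partial_\theta}$ if $q\neq1$, and $\hat x=m(\frac12-i\partial_\theta)$ if $q=1$. Consider

$$L=f(\hat x)+\sum_{j}U_j(\hat x)\,e^{-ij\theta}, \tag{6.1}$$

where the sum is finite and each $U_j/\rho$ is a polynomial of degree at most $d-2$. This is a differential or difference operator of order $d$ with periodic coefficients. It has the form of a Lax operator of the Gelfand-Dickey hierarchy or of its $q$-deformation [22].

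Let $x$ be the eigenvalue of $\hat x$ on $e^{ip\theta}$. In the basis $e^{i(p+a)\theta}$, $a\in\mathbb Z$, the operator is the band matrix

$$L_{ab}=f(\sigma^ax)\,\delta_{ab}+U_{b-a}(\sigma^ax). \tag{6.2}$$

Let $E(x)$ be the Rayleigh-Schrödinger series for the level $a=0$, as a formal power series in the coefficients of the $U_j$. Shifting both indices in (6.2) shows that level $a$ is $E(\sigma^ax)$. We will check that $E$ has properties (a) and (b).

A term of order $r$ in $E$ is a product of $r$ matrix elements of $U$, divided by $r-1$ differences $\Delta_a(x)$ with $a\neq0$. Each $\Delta_a/\rho$ has degree exactly $d-1$ and does not vanish at a zero of $\rho$. After division by $\rho$, such a term is therefore regular at a zero of $\rho$, and is $O(x^{d-1-r})$ at infinity.

The polynomial part of $(E-f)/\rho$ thus has degree at most $d-2$. It equals $U_0/\rho$ plus terms of order two and higher. There is consequently a unique choice of $U_0$, as a series in the other $U_j$, for which it vanishes. We always make this choice.

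To examine a point $x_0$ with $\rho(x_0)\neq0$, truncate (6.2) to $|a|,|b|\le J$. For large $J$ this does not change any given level to any given order. The characteristic polynomial of the truncated matrix is a polynomial in $x$, so the lemma of section 5.1 applies to its eigenvalues. It shows that $E$ is regular away from the resonances and satisfies (b) at each of them.

Now define $S_\alpha(U)$ by property (c). At each order in $U$ only finitely many of these are nonzero, so they can be substituted in $\tilde f(x;S)$. By the uniqueness proved in section 5.2, *for every such operator we have, to all orders in $U$,*

$$\boxed{\ \tilde f\big(x;S(U)\big)=E(x),\qquad S_\alpha(U)=-\operatorname*{Res}_{x=x_\alpha}E(x)\,\frac{dx}{\rho(x)}\ } \tag{6.3}$$

This formula determines the whole series $\tilde f(x;S)$. Indeed, second order perturbation theory gives, with $k=k_\alpha$,

$$S_\alpha=-\frac{U_k(x_\alpha)\,U_{-k}(\sigma^kx_\alpha)}{\rho(x_\alpha)\,\Delta_k'(x_\alpha)}+O(U^3). \tag{6.4}$$

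There are $d-1$ resonances for each $k$, and the values of $U_{\pm k}/\rho$ at $d-1$ points are arbitrary. The leading terms (6.4) are therefore independent. By looking at its lowest homogeneous part, we see that a nonzero series in the $S_\alpha$ cannot vanish for all $U$.

### 6.2 $\mathcal N=1^*$ and the KdV Hamiltonian

For the model (2.1) the $U_j$ are constants and $U_0=0$, so $L=-\partial_\theta^2+U(\theta)$ is Hill's operator. Equation (6.3) is the exact form of the observation in section 2:

$$E(p)=p^2+\Big\langle\frac1{(p-X)^2-\frac14}\Big\rangle,\qquad S_k=\operatorname*{Res}_{p=k/2}E\,dp . \tag{6.5}$$

Here we used that the residues at $p=\pm k/2$ are opposite, by (b).

To extract the moments, write the Bloch wave as $\exp(ip\theta+\int\chi)$, with $\chi$ periodic and of zero mean. Denote averages over $\theta$ by a bar. The eigenvalue equation becomes

$$E=p^2-\overline{\chi^2},\qquad 2ip\,\chi=U-\chi'-\chi^2+\overline{\chi^2}.$$

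Its solution at large $p$ is

$$\chi=\frac U{2ip}-\frac{U'}{(2ip)^2}+\frac{U''-U^2+\overline{U^2}}{(2ip)^3}+\dots,\qquad E=p^2+\frac{\overline{U^2}}{4p^2}+\frac{\overline{U'^2+2U^3}}{16p^4}+\dots$$

Comparing with (6.5) gives

$$\langle1\rangle=\tfrac14\,\overline{U^2},\qquad 12\langle X^2\rangle+\langle1\rangle=\tfrac14\,\overline{U'^2+2U^3}. \tag{6.6}$$

These are the momentum and the Hamiltonian of KdV. Higher moments give the higher conserved charges in the same way.

We now use known facts about periodic KdV [23, 24], as stated in sections 1 and 2.4 of [25]. Let $\mathsf u(s)$ be real, of period one and of zero mean. Let $\kappa$ be the quasimomentum of $-\partial_s^2+\mathsf u$ at energy $\lambda$.

- The action variables are $I_k=\frac1{\pi i}\oint\lambda\,d\kappa$, where the contour surrounds the slit at $\kappa=\pi k$ of the Marchenko-Ostrovskii comb [26].
- The Hamiltonian $\frac12\int_0^1(\mathsf u'^2+2\mathsf u^3)\,ds$ is a function $K(I)$ of the actions alone. It is analytic on the cone $I_k\ge0$, $\sum k^3I_k<\infty$.
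- Its expansion begins $K=\sum(2\pi k)^3I_k-3\sum I_k^2+\dots$

The change of variables is $\mathsf u(s)=(2\pi)^2U(2\pi s)$, $\lambda=(2\pi)^2E$ and $\kappa=2\pi p$. On the circle $|p-k/2|=\frac14$, the level $p^2$ is at distance at least $\frac12$ from all the others. For small $U$ the series for $E$ therefore converges there, and the residue in (6.5) is the contour integral defining $I_k$.

Let $K_r$ be the part of $K$ of degree $r$. From (6.6), the independence of the terms (6.4), and (5.3), we conclude that

$$\boxed{\begin{gathered}I_k=2(2\pi)^3S_k,\qquad \langle X^2\rangle=\frac{K(I)}{24(2\pi)^6}-\frac1{12}\sum_kkS_k,\\[2pt] F_r=-\frac{K_r(I)}{24(2\pi)^6\,(r-2)}\quad(r\ge3).\end{gathered}} \tag{6.7}$$

*The planar diagrams with $r$ index loops, in an arbitrary $\mathcal N=1^*$ vacuum, add up to a fixed multiple of the term of degree $r$ in the Birkhoff normal form of KdV.*

Since $\sum_{r\ge3}K_r(I)/(r-2)=\int_0^1K_{\ge3}(sI)\,s^{-3}ds$, both $\langle X^2\rangle$ and $\sum_{r\ge3}F_r$ continue analytically to the whole cone $S_k\geq0$, $\sum k^3S_k<\infty$. This includes configurations with infinitely many cuts. A vacuum with finitely many spins corresponds to a finite-gap potential, whose spectral curve is hyperelliptic, as in [10]. A single spin gives the elliptic solutions of [5, 6, 8].

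### 6.3 A check, and the cubic term

We can test (6.7) by solving (5.1) directly. With $z=p+k/2$ we have $\Delta_k=-2kz$, and

$$\tilde f=p^2+\sum_l\big[h_l(p+\tfrac l2)-h_l(p-\tfrac l2)\big].$$

The recursion keeps $h_k$ odd, so $h_k=-S_k/z-M_k/z^3+\dots$, where the higher poles are $O(S^3)$. To first order in $S$ we have $r_k=\gamma_kz+O(z^3)$, with

$$\gamma_k=-\frac{2S_k}{k^2}+\sum_{l\ne k}\frac{32\,kl\,S_l}{(k^2-l^2)^2}.$$

The coefficient of $z^{-3}$ in (5.1) gives $-2kM_k=S_k^2-\gamma_kM_k+O(S^4)$. By (5.2), $\langle X^2\rangle=\sum_k\big[k(k^2-1)S_k/12+kM_k\big]$. Therefore

$$\langle X^2\rangle=\sum_k\frac{k^3-k}{12}S_k-\frac12\sum_kS_k^2+\sum_k\frac{S_k^3}{2k^3}-8\sum_{k\ne l}\frac{l\,S_k^2S_l}{(k^2-l^2)^2}+O(S^4). \tag{6.8}$$

Inserted in (6.7), the first two terms give $K=\sum(2\pi k)^3I_k-3\sum I_k^2+\dots$. This is the known KdV expansion, including the absence of mixed terms, and it was not used in deriving (6.7). The cubic terms of (6.8) equal $-F_3$ in every vacuum.

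## 7. Conclusion

The functional equation (4.5) controls the moments of $X$ in the model (1.1). At a root of unity, its product over an orbit is the deformed Calabi-Yau curve proposed in [4]. For infinite orbits it forces the resolvent to have the singularities of a Bloch dispersion relation, and these determine it. The infinitely many parameters of the general vacuum are then encoded in $d-1$ periodic functions.

All our results are planar. We have proved the matrix model relations predicted by the probe brane prescription of [4], but not that prescription itself as a statement in four dimensions. Sections 5 and 6 assume a generic potential. In general (6.3) is an identity of formal series, and convergence in $S$ has been shown only near the origin and for finitely many cuts. The continuation to all positive couplings was obtained for $\mathcal N=1^*$ alone, where the global theory of Hill's operator is available.

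## Appendix

**The vacua are massive.** A zero mode of the Hessian in the block joining $R_\alpha$ to $R_\beta$ is a block triangular solution of the equations of motion, with these two solutions on the diagonal. It is a gauge transformation exactly when this solution splits as a direct sum.

In any solution $t$ is central, and $Y$ and $Z$ map the generalized eigenspace of $X$ at $x$ to those at $\sigma x$ and $\sigma^{-1}x$. The solution therefore splits unless $t_\alpha=t_\beta$ and the two branes lie on the same orbit. By the assumptions of section 3.2, that forces $\alpha=\beta$.

In this case $Y$ identifies the $k$ successive generalized eigenspaces. Let $\xi$ be the restriction of $X$ to the first. Since $Z$ vanishes on the first space and $Y$ on the last, (3.3) gives $t=f(\xi)=f(\sigma^k\xi)$. Thus $\Delta_k(\xi)=0$. The zero at $x_\alpha$ is simple, so $\xi$ is the scalar $x_\alpha$. Then (3.3) fixes $Z$, and the solution is $R_\alpha\oplus R_\alpha$.

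**The relations (4.8) are complete.** Let $\sigma$ have infinite order and let $V$ be generic. Call an index $j\ge0$ free if it is not of the form (4.9) with $l\geq2$. Modulo (4.8), every polynomial in the moments reduces to one in the free moments. It suffices to show that no nonzero polynomial in the free moments vanishes in all vacua.

This will follow if the linear terms $\sum_\alpha S_\alpha\mathrm{tr}_{R_\alpha}X^j$ of the free moments are linearly independent. Suppose instead that a nonzero combination $g(x)$ of free powers has $\mathrm{tr}_{R_\alpha}g(X)=0$ for all $\alpha$. Write

$$g(x)=H(x)-H(\sigma x)+c,$$

with $H$ a polynomial and $c$ a constant, taking $c=0$ if $q=1$. The traces telescope, and their vanishing says that

$$\Delta_k/\rho\quad\text{divides}\quad H(x)-H(\sigma^kx)+ck\qquad\text{for all }k\ge1.$$

For $q\ne1$, the remainder of this division is rational in $s=q^k$ and $k$. The sequences $k^aq^{bk}$ are linearly independent, because $q$ is not a root of unity. So the remainder vanishes identically in the independent variables $s$ and $k$, and its dependence on $k$ gives $c=0$. For $q=1$ the remainder is rational in $k$, and it vanishes identically as well.

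It follows that $H(x)=H(y)$ whenever $f(x)=f(y)$ and $x\ne y$, with finitely many possible exceptions. These have $\rho(x)=0$, or one of finitely many values of $y/x$ (of $y-x$ if $q=1$). Each such value accounts for only finitely many pairs, since $f$ is not invariant under any nontrivial translation or, as $f'(0)\neq0$ when $q\ne1$, any nontrivial scaling.

Thus $H$ is constant on the generic fiber of $f$. It equals its average over the fiber, which is a polynomial in $f$. As $g\neq0$, the degree of $H$ is a positive multiple of $d$. But then $\deg g=\deg H-1+\deg\rho$ is of the form (4.9), which contradicts the choice of $g$.
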